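\documentclass[11pt,tbtags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\def\P{{\mathbb P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bayesian bandit strategies with general priors]{The regret of Thompson sampling and Bayesian index strategies with general priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider three strategies for a multi-armed bandit with rewards from a one-parameter exponential family: Thompson sampling, Bayes-UCB and the finite-horizon Gittins strategy. Describing each arm by the posterior probability that its parameter exceeds a threshold, we prove that all three attain the Lai--Robbins bound for any prior whose support has no gaps. For the Gittins strategy this solves an open problem of Lattimore. If the priors have densities and the best arm is unique, we determine the regret up to a bounded term. An inferior arm at divergence $D$ from the best one is used on average $(\log T-\kappa\log\log T)/D+O(1)$ times in $T$ steps, where $\kappa=1/2$ for the first two strategies and $\kappa=3/2$ for the third.
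\end{abstract}

\maketitle

\section{Introduction}

Suppose that $K\geq 2$ sources of rewards (the `arms') are available. The rewards from arm $k$ are independent, and their distribution belongs to a one-parameter exponential family, with an unknown natural parameter $\theta_k$ and mean $m(\theta_k)$. At each step $t=1,\dots,T$, a player selects an arm $A_t$ and collects one reward from it. If $N_k(t)$ denotes the number of selections of arm $k$ in the first $t$ steps, and $\theta^*:=\max_k\theta_k$, then the regret of the player is
\[
\sum_{i=1}^K\big(m(\theta^*)-m(\theta_i)\big)\,\E[N_i(T)].
\]
Let $D(u,v)$ be the Kullback--Leibler divergence between the distributions with parameters $u$ and $v$. A strategy is called {\em asymptotically optimal} if
\begin{equation}\label{LR}
\lim_{T\to\infty}\frac{\E[N_i(T)]}{\log T}=\frac{1}{D(\theta_i,\theta^*)}\qquad\text{whenever }\theta_i<\theta^*.
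\end{equation}
By the theorem of Lai and Robbins \cite{LR}, no smaller limit is possible for a strategy whose regret is subpolynomial at all parameter values.

A Bayesian player equips the parameters with independent priors $\mu_1,\dots,\mu_K$, computes an index from the posterior of each arm, and selects an arm with the largest index. Three choices are standard. {\em Thompson sampling} \cite{T} uses a random draw from the posterior, {\em Bayes-UCB} \cite{KCG} uses a high quantile, and the {\em finite-horizon Gittins strategy} \cite{BJK,G,NM} uses the break-even value of a stopping problem over the remaining steps. The prior is here only a means of constructing the strategy, since the expectation in \eqref{LR} is taken at a fixed parameter. The problem we address is to decide for which priors these strategies satisfy \eqref{LR}, and how they compare when they do.

\subsection{Literature review}
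For the finite-horizon Gittins strategy, the closest result is due to Lattimore \cite{L}. He treats normal rewards and normal priors, and proves a logarithmic regret bound with a non-optimal constant. The open problems listed in \cite{L} include asymptotic optimality, and the extension to other reward distributions and priors. Approximations of the index by upper confidence bounds appear in \cite{K,L} and, in the discounted case, in \cite{R}.

For Thompson sampling, \eqref{LR} was obtained for Bernoulli rewards and the uniform prior in \cite{AG,KKM}, and for exponential families with the Jeffreys prior in \cite{KoKM}. The last paper suggests that its argument may extend to priors with enough mass in small neighbourhoods, and \cite{K} records that optimality is known only for specific priors. The influence of the prior over a finite time is studied in \cite{LL}. For normal rewards with unknown mean and variance, optimality does depend on the prior, see \cite{HT1}. For Bayes-UCB, Kaufmann \cite{K} allows any prior with a positive density, but for a modified strategy: empirical means are truncated to a known compact interval, and the quantile has order $1-1/(t\log^c t)$ with $c\geq7$.

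Less is known beyond the first order. A negative term of order $\log\log T$ appears in the upper bound of \cite{HT2} for a non-Bayesian strategy, and in the lower bounds of \cite{GMS}. Laws of large numbers and central limit theorems for the regret are given in \cite{FG}. We are not aware of an expansion of the expected regret with bounded remainder for any of the three strategies.

One of our estimates comes from sequential testing. Ekstr\"om and Wang \cite{EW}, following \cite{EV}, use the posterior probability of a half-line as the state variable. They compare posteriors on a common level curve of this probability, and the only property needed is that the likelihood first increases and then decreases in the parameter. Conjugate priors therefore play no role. Their comparison is extended in \cite{BW}, and related monotonicity results for the Bayes value of a bandit are found in \cite{Y}. These four papers do not consider the regret at a fixed parameter.

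\subsection{Our contribution}
In the coordinates of \cite{EW} the three strategies behave alike: an inferior arm is used, essentially, until it has crossed a level curve of height about $1/T$. We extend the concentration result of \cite{EW} to points below a level curve. We also use the shape of the likelihood to show that the expected posterior odds against the true side of a threshold decay geometrically.

It follows that all three strategies, without modification, satisfy \eqref{LR} for all proper priors whose supports contain an open interval containing the true parameters (Theorem~\ref{first}). No density is required, and no rate for the mass of small intervals. The Gittins strategy needs a finite prior mean reward, which is required already to define the index. For priors with densities and a unique best arm, we prove that
\[
\E[N_i(T)]=\frac{\log T-\kappa\log\log T}{D(\theta_i,\theta^*)}+O(1),
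\]
with $\kappa=1/2$ for Thompson sampling and Bayes-UCB, and $\kappa=3/2$ for the Gittins strategy (Theorem~\ref{second}). Finally, a single gap in the support can destroy the optimality of Thompson sampling (Theorem~\ref{gap}).

Section~\ref{prel} fixes the notation, and Section~\ref{conc} contains the estimates for the posterior of one arm. Section~\ref{ind} relates the indices to level curves. The first-order and second-order results are proved in Sections~\ref{opt} and \ref{sec}, and priors with gaps are discussed in Section~\ref{disc}.

\section{Preliminaries on posterior probabilities}\label{prel}

Let $\nu$ be a $\sigma$-finite measure on $\R$ which is not concentrated at one point, and put $B(u):=\log\int e^{ux}\nu(dx)$. We assume that the interior $I$ of $\{B<\infty\}$ is non-empty. For $u\in I$, a reward with parameter $u$ has density $e^{ux-B(u)}$ with respect to $\nu$. The function $B$ is smooth on $I$ with $B''>0$, and
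\[
m(u)=B'(u),\qquad D(u,v)=B(v)-B(u)-(v-u)m(u).
\]
All parameters and thresholds belong to $I$, and all priors are probability measures on $I$. The letters $c$ and $C$ denote positive constants, which may change from line to line. They may depend on $\nu$, the priors, the true parameters and fixed thresholds, but not on sample sizes or horizons.

Consider first a single arm with prior $\mu$. Let $\P_u$ be the law of its rewards when the parameter is $u$, and let $Y_n$ be the sum of the first $n$ rewards. Denote the true parameter by $\theta$, and put $Z_n:=Y_n-nm(\theta)$. The likelihood ratio of $u$ against $\theta$ is
\begin{equation}\label{f}
f_n(u):=\exp\{(u-\theta)Z_n-nD(\theta,u)\}.
\end{equation}
We collect some standard facts.

\begin{lemma}\label{basic}
The following statements hold.
\begin{itemize}
\item[(i)] The reward distribution is stochastically increasing in $u$.
\item[(ii)] For $n\geq1$ and $y\geq0$, uniformly for $u$ in a compact subset of $I$,
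\[
\P_u(|Y_n-nm(u)|\geq y)\leq 2\exp\{-c\min(y^2/n,\,y)\}.
\]
\item[(iii)] For each $u$, the process $f_n(u)$ is a $\P_\theta$-martingale with mean one.
\item[(iv)] If $u\neq v$ and $f_n(v)\leq f_n(u)$, then $f_n\geq f_n(v)$ between $u$ and $v$, and $f_n\leq f_n(v)$ on the other side of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
The family has monotone likelihood ratios, which gives (i). Statement (ii) is Chernoff's bound, since $B(u+s)-B(u)-sm(u)\leq Cs^2$ for small $|s|$. Statement (iii) holds because the reward distributions are equivalent, and (iv) holds because $\log f_n$ is concave.
\end{proof}

The posterior distribution, and the posterior probability of exceeding a threshold $a$, are
\[
\mu_n(du):=\frac{f_n(u)\mu(du)}{\int f_n\,d\mu},\qquad \Pi_n(a):=\mu_n((a,\infty)).
\]
They depend on $(n,Y_n)$ but not on $\theta$. In the terminology of \cite{EW}, the points $(n,Y_n)$ at which $\Pi_n(a)=\pi$ form the $\pi$-level curve for the threshold $a$.

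To treat the three strategies together, we set
\[
g:=\begin{cases}1&\text{for Thompson sampling and Bayes-UCB,}\\ 1+|m|&\text{for the Gittins strategy,}\end{cases}
\]
and we assume throughout that $g$ is integrable with respect to each prior. By Lemma~\ref{basic}(iii), it is then almost surely integrable with respect to each posterior. When $\Pi_0(a)>0$, we define the weighted odds
\[
W_n(a):=\frac{1}{\Pi_n(a)}\int_{u\leq a}g(u)\,\mu_n(du).
\]
For $g=1$ this is $(1-\Pi_n(a))/\Pi_n(a)$.

\section{Concentration estimates for the posterior}\label{conc}

The first result says that, on and below the level curve through the prior, the mass above the threshold lies closer to the threshold than it did initially. The case $\Pi_n(a)=\Pi_0(a)$ is contained in \cite[Theorem 4.1]{EW}, and we use the same division into cases.

\begin{theorem}\label{tail}
Assume that $0<\Pi_0(a)<1$ and $\Pi_n(a)\leq\Pi_0(a)$. Then
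\begin{equation}\label{tail1}
\frac{\Pi_n(b)}{\Pi_n(a)}\leq\frac{\Pi_0(b)}{\Pi_0(a)}\qquad\text{for all }b>a,
\end{equation}
and consequently
\begin{equation}\label{tail2}
\int(m-m(a))^+d\mu_n\leq\frac{\Pi_n(a)}{\Pi_0(a)}\int(m-m(a))^+d\mu .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\mu$ charges both $(a,b]$ and $(b,\infty)$, since \eqref{tail1} is otherwise an equality. Write $\bar f(A):=\int_Af_n\,d\mu/\mu(A)$. The hypothesis means that $\bar f((a,\infty))\leq\bar f((-\infty,a])$. The inequality \eqref{tail1} is equivalent to each of
\[
\bar f((a,b])\geq\bar f((b,\infty))\qquad\text{and}\qquad \bar f((a,b])\geq\bar f((a,\infty)).
\]
We apply Lemma~\ref{basic}(iv). If $f_n(b)\leq f_n(a)$, then
\[
\bar f((a,b])\geq f_n(b)\geq\bar f((b,\infty)).
\]
If instead $f_n(b)>f_n(a)$, then
\[
\bar f((a,b])\geq f_n(a)\geq\bar f((-\infty,a])\geq\bar f((a,\infty)).
\]
This proves \eqref{tail1}. Integration against $m'(b)\,db$ over $b>a$ gives \eqref{tail2}.
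\end{proof}

Next we control how far a good arm can be underestimated. The convexity of $B$ again takes the place of an explicit formula for the posterior.

\begin{theorem}\label{odds}
Let $a<v_1\leq v_2<\theta$, and assume that $p:=\mu([v_1,v_2])>0$. Put
\[
\rho:=\exp\Big\{-\int_0^{\theta-v_2}\big(m(v_1+s)-m(a+s)\big)\,ds\Big\}<1 .
\]
Then
\[
\E_\theta[W_n(a)]\leq\frac{\rho^n}{p}\int g\,d\mu\qquad\text{for all }n\geq0.
\]
\end{theorem}

\begin{proof}
The Cauchy--Schwarz inequality gives $p^2\leq\int_{[v_1,v_2]}f_n\,d\mu\int_{[v_1,v_2]}f_n^{-1}d\mu$, so
\[
W_n(a)\leq\frac1{p^2}\int_{u\leq a}\int_{[v_1,v_2]}g(u)\frac{f_n(u)}{f_n(v)}\,\mu(dv)\,\mu(du).
\]
For $u\leq a$ and $v\in[v_1,v_2]$, the point $u+\theta-v$ lies between $u$ and $\theta$, and thus in $I$. Hence
\begin{align*}
\E_\theta\Big[\frac{f_n(u)}{f_n(v)}\Big]&=\exp\big\{n\big(B(u+\theta-v)-B(u)-B(\theta)+B(v)\big)\big\}\\
&=\exp\Big\{-n\int_0^{\theta-v}\big(m(v+s)-m(u+s)\big)\,ds\Big\}\leq\rho^n,
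\end{align*}
and the result follows from Tonelli's theorem.
\end{proof}

We also need the speed at which the level curves are crossed.

\begin{lemma}\label{rate}
Let $\theta$ belong to the support of $\mu$, and let $0<\lambda<D(\theta,a)$. If $a>\theta$, then
\[
\P_\theta\big(\Pi_n(a)>e^{-\lambda n}\big)\leq Ce^{-cn}.
\]
If $a<\theta$, the same holds with $1-\Pi_n(a)$ in place of $\Pi_n(a)$.
\end{lemma}

\begin{proof}
We treat $a>\theta$, the other case being symmetric. Fix a small $\eta>0$, and suppose that $|Z_n|\leq\eta n$. Then
\[
f_n(a)\leq\exp\{-n(D(\theta,a)-\eta(a-\theta))\}\leq 1=f_n(\theta),
\]
so $f_n\leq f_n(a)$ on $(a,\infty)$ by Lemma~\ref{basic}(iv). On $[\theta-\eta,\theta+\eta]$ we have $f_n\geq e^{-C\eta^2n}$, with $C$ independent of $\eta$. For $\eta$ small enough it follows that
\[
\Pi_n(a)\leq\frac{e^{-\lambda'n}}{\mu([\theta-\eta,\theta+\eta])}
\]
with some $\lambda'>\lambda$. This is at most $e^{-\lambda n}$ for large $n$, and Lemma~\ref{basic}(ii) bounds the probability that $|Z_n|>\eta n$.
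\end{proof}

\section{Indices and level curves}\label{ind}

We now return to $K$ arms. Each arm has its own infinite sequence of rewards, which is read in order, and these sequences are independent. We write $\mu_{k,n}$, $\Pi_{k,n}$, $W_{k,n}$, $f_{k,n}$ and $Z_{k,n}$ for the quantities of Section~\ref{prel} computed from $\mu_k$, $\theta_k$ and the first $n$ rewards of arm $k$. The symbols $\P$ and $\E$ without subscript refer to the fixed parameters $\theta_1,\dots,\theta_K$.

At step $t$ the player selects an arm with the largest index $\gamma_k(t)$, and ties are broken by a fixed rule. Indices are expressed on the scale of the natural parameter. For the first two strategies, with $n=N_k(t-1)$,
\[
\gamma_k(t):=\inf\{a\in I:\Pi_{k,n}(a)\leq U_{k,t}\},
\]
so that
\begin{equation}\label{quant}
\gamma_k(t)>a\quad\Longleftrightarrow\quad\Pi_{k,n}(a)>U_{k,t}.
\end{equation}
For Thompson sampling, the $U_{k,t}$ are uniform on $(0,1)$ and independent of each other and of the rewards. For Bayes-UCB, $U_{k,t}=1/t$.

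The Gittins index $\gamma$ of a posterior $\mu_n$ with $h$ remaining steps is defined by
\[
m(\gamma)=\sup_{1\leq\tau\leq h}\frac{\int m(u)\,\E_u[\tau]\,\mu_n(du)}{\int\E_u[\tau]\,\mu_n(du)},
\]
where $\tau$ runs through the stopping times of a new sequence of rewards from the arm. The Gittins strategy takes for $\gamma_k(t)$ the index of $\mu_{k,N_k(t-1)}$ with $h=T-t+1$. Note that $\gamma>b$ if and only if
\begin{equation}\label{stop}
\int(m(u)-m(b))\,\E_u[\tau]\,\mu_n(du)>0
\end{equation}
for some such $\tau$.

The next lemma is a substitute for \eqref{quant}. Its proof follows the plan used in \cite{L} for the normal case: one bound comes from $1\leq\tau\leq h$, and the other from a one-sided sequential test.

\begin{lemma}\label{gittins}
Let $\gamma$ be the Gittins index of $\mu_n$ with $h$ remaining steps.
\begin{itemize}
\item[(i)] If $\gamma>b$, then
\[
h\int(m-m(b))^+d\mu_n>\int(m(b)-m)^+d\mu_n.
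\]
\item[(ii)] For each compact interval $J\subset I$ there is a constant $C$ such that, if $b<v$ belong to $J$ and $\gamma\leq b$, then
\[
h(v-b)\Pi_n(v)\leq C\int_{u\leq b}g(u)\big(1+(v-u)^{-3}\big)\,\mu_n(du).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{stop} and $1\leq\tau\leq h$. For (ii), let
\[
\tau:=\inf\{j\geq1:Y_j<jm(v)-z-j^{2/3}\}
\]
be computed from the new rewards. By Lemma~\ref{basic}(ii) and dominated convergence, $\sum_j\P_v(Y_j<jm(v)-z-j^{2/3})\to0$ as $z\to\infty$, uniformly in $v\in J$. We fix $z$ so that the sum is at most $1/2$. Lemma~\ref{basic}(i) then gives $\E_u[\tau\wedge h]\geq h/2$ for all $u\geq v$.

Choose $\delta_0\in(0,1]$ such that the closed $\delta_0$-neighbourhood of $J$ lies in $I$. For $u<v$, put $\delta:=\min(v-u,\delta_0)$ and $w:=v-\delta$. Since $m(v)-m(w)\geq c\delta$, we have for $j\geq C\delta^{-3}$ that
\[
\P_u(\tau>j)\leq\P_w(\tau>j)\leq\P_w\big(Y_j-jm(w)\geq c\delta j/2\big)\leq2e^{-c'\delta^2j}.
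\]
Hence $\E_u[\tau]\leq C\delta^{-3}\leq C(1+(v-u)^{-3})$. If $\gamma\leq b$, then \eqref{stop} fails for $\tau\wedge h$, so
\[
\frac h2\,(m(v)-m(b))\,\Pi_n(v)\leq\int_{u\leq b}(m(b)-m(u))\,\E_u[\tau]\,\mu_n(du).
\]
It remains to use $m(v)-m(b)\geq c(v-b)$ and $m(b)-m(u)\leq Cg(u)$.
\end{proof}

Theorem~\ref{tail} turns part (i) into a statement about a level curve, uniformly in the number of observations.

\begin{corollary}\label{level}
Let $a<b$ and $0<\Pi_0(a)<1$. There is $c>0$ such that, for all $n$ and $h$, a Gittins index $\gamma>b$ implies $\Pi_n(a)>c/h$.
\end{corollary}

\begin{proof}
Suppose that $\Pi_n(a)\leq c/h$, where $c\leq\min(\Pi_0(a),1/2)$. By \eqref{tail2}, the left-hand side in Lemma~\ref{gittins}(i) is at most $c\int(m-m(a))^+d\mu/\Pi_0(a)$. The right-hand side is at least $(m(b)-m(a))/2$. Thus $\gamma\leq b$ if $c$ is small enough.
\end{proof}

\section{Conditions for asymptotic optimality}\label{opt}

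We label the arms so that $\theta_1=\theta^*$, and we impose the following condition on the priors.

\begin{assumption}\label{support}
There is an open interval which contains $\theta_1,\dots,\theta_K$ and is contained in the support of every $\mu_k$.
\end{assumption}

For $b<\theta^*$, let $H(b)$ be the number of steps $t\leq T$ at which $\max_k\gamma_k(t)\leq b$.

\begin{lemma}\label{low}
Under Assumption~\ref{support}, $\E[H(b)]$ is bounded in $T$ for each of the three strategies.
\end{lemma}

\begin{proof}
By Theorem~\ref{odds}, $\sum_n\E[W_{1,n}(v)]<\infty$ for every $v<\theta^*$.

For Thompson sampling we use an argument from \cite{AG}. Condition on the first $t-1$ steps, let $\pi:=\Pi_{1,N_1(t-1)}(b)$, and let $q$ be the probability that $\gamma_k(t)\leq b$ for all $k\neq1$. Step $t$ is counted in $H(b)$ with probability $(1-\pi)q$, whereas $A_t=1$ with probability at least $\pi q$. Therefore
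\[
\E[H(b)]\leq\sum_{t=1}^T\E\big[W_{1,N_1(t-1)}(b);\,A_t=1\big]\leq\sum_{n=0}^\infty\E[W_{1,n}(b)].
\]

For Bayes-UCB, $\gamma_1(t)\leq b$ means that $t\leq1+W_{1,N_1(t-1)}(b)$. Hence $H(b)\leq1+\sum_nW_{1,n}(b)$.

For the Gittins strategy, fix $v\in(b,\theta^*)$. By Lemma~\ref{gittins}(ii), $\gamma_1(t)\leq b$ implies $T-t+1\leq CW_{1,N_1(t-1)}(v)$. Hence $H(b)\leq C\sum_nW_{1,n}(v)$.
\end{proof}

The lower bound is the change of measure of \cite{LR}. We include it since our strategies may depend on $T$.

\begin{lemma}\label{change}
Let $\theta_i<\theta^*$, and let $\P^v$ be the law obtained when $\theta_i$ is replaced by $v$. Assume that $\E^v[T-N_i(T)]=O(\log T)$ for all $v>\theta^*$ close to $\theta^*$. Then, for every $\eta\in(0,1)$,
\[
\P(N_i(T)\leq n_T)\to0,\qquad\text{where }n_T:=\frac{(1-\eta)\log T}{D(\theta_i,\theta^*)}.
\]
\end{lemma}

\begin{proof}
Choose such a $v$ with $(1-\eta)D(\theta_i,v)<(1-\eta/2)D(\theta_i,\theta^*)$. By \eqref{f} and the strong law of large numbers, the event $F:=\{\min_{n\leq n_T}f_{i,n}(v)\geq T^{-1+\eta/2}\}$ has probability tending to one. The likelihood ratio of $\P^v$ against $\P$ for the first $T$ steps is $f_{i,N_i(T)}(v)$. Thus, by Markov's inequality,
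\[
\P(N_i(T)\leq n_T,\,F)\leq T^{1-\eta/2}\,\P^v(N_i(T)\leq n_T)=O(T^{-\eta/2}\log T).\qedhere
\]
\end{proof}

\begin{theorem}\label{first}
Under Assumption~\ref{support}, Thompson sampling, Bayes-UCB and the finite-horizon Gittins strategy all satisfy \eqref{LR}.
\end{theorem}

\begin{proof}
Fix $\theta_i<a<b<\theta^*$, and consider a step $t$ with $A_t=i$ and $N_i(t-1)=n$. If $\gamma_i(t)\leq b$, the step is counted in $H(b)$. If $\gamma_i(t)>b$, then \eqref{quant} or Corollary~\ref{level} gives
\begin{equation}\label{above}
\Pi_{i,n}(a)>c/T,
\end{equation}
unless the strategy is Thompson sampling and $U_{i,t}<1/T$. The expected number of steps of this last kind is at most one. Each value of $n$ occurs for at most one step with $A_t=i$, so
\begin{equation}\label{finite}
\E[N_i(T)]\leq\sum_{n=0}^\infty\P\big(\Pi_{i,n}(a)>c/T\big)+1+\E[H(b)].
\end{equation}
By Lemmas~\ref{rate} and \ref{low}, the right-hand side is at most $\lambda^{-1}\log T+C$ for each $\lambda\in(0,D(\theta_i,a))$. Letting $a\uparrow\theta^*$ gives the upper bound in \eqref{LR}.

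Assumption~\ref{support} remains valid if $\theta_i$ is replaced by a value slightly above $\theta^*$. The upper bound therefore verifies the hypothesis of Lemma~\ref{change}, which gives the lower bound.
\end{proof}

\begin{remark}\label{weaker}
The prior of the best arm enters \eqref{finite} only through the additive term $\E[H(b)]$. For Thompson sampling this term is at most $1/(p(1-\rho))$, with $p$ and $\rho$ as in Theorem~\ref{odds} for the threshold $b$. Moreover, the upper bound for Thompson sampling uses only that $\theta_i$ is in the support of $\mu_i$ and that $\mu_1((b,\theta^*))>0$ for all $b<\theta^*$.
\end{remark}

\section{The second-order term}\label{sec}

Theorem~\ref{first} does not distinguish between the three strategies. To do so, we work in this section under a stronger condition.

\begin{assumption}\label{density}
Arm $1$ is the only best arm. There is a compact interval $J\subset I$, with $\theta_1,\dots,\theta_K$ in its interior, on which every $\mu_k$ has a Lebesgue density bounded away from zero and infinity.
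\end{assumption}

For every arm $k$ and every $n\geq1$ we then have
\begin{equation}\label{denom}
\int f_{k,n}\,d\mu_k\geq cn^{-1/2}.
\end{equation}
Indeed, $(u-\theta_k)Z_{k,n}\geq0$ on one side of $\theta_k$, and $nD(\theta_k,u)$ is bounded for $|u-\theta_k|\leq cn^{-1/2}$.

For an inferior arm $i$, write $D_i:=D(\theta_i,\theta^*)$ and
\[
S_n:=-\log f_{i,n}(\theta^*)=nD_i-(\theta^*-\theta_i)Z_{i,n}.
\]
The next lemma locates the level curves in terms of this random walk.

\begin{lemma}\label{laplace}
For each $A>0$ there are $\eta>0$ and $C$ with the following property. If $n$ is large enough, $|Z_{i,n}|\leq\eta n$ and $|b-\theta^*|\leq A/n$, then $\int g\,d\mu_{i,n}\leq C$ and
\begin{equation}\label{lap1}
C^{-1}n^{-1/2}\exp\{-S_n-CZ_{i,n}^2/n\}\leq\Pi_{i,n}(b)\leq Cn^{-1/2}e^{-S_n}.
\end{equation}
If $m$ is $\mu_i$-integrable, then also
\begin{equation}\label{lap2}
\int(m-m(b))^+d\mu_{i,n}\leq Cn^{-3/2}e^{-S_n}.
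\end{equation}
\end{lemma}

\begin{proof}
Write $f=f_{i,n}$ and $Z=Z_{i,n}$. For small $\eta$ we have $f\leq e^{-cn}$ at the endpoints of $J$, and hence outside $J$ by Lemma~\ref{basic}(iv). Together with \eqref{denom}, this gives $\int g\,d\mu_{i,n}\leq C$. On $J$ we have $f(u)\leq\exp\{(u-\theta_i)Z-cn(u-\theta_i)^2\}$, so a Gaussian integral yields
\begin{equation}\label{denom2}
\int f\,d\mu_i\leq Cn^{-1/2}e^{CZ^2/n}.
\end{equation}

The derivative $(\log f)'(u)=Z-n(m(u)-m(\theta_i))$ is bounded by $Cn$ in absolute value on $J$. For small $\eta$ it is at most $-cn$ for all $u\geq(\theta_i+\theta^*)/2$. Thus $f(b)$ is within a constant factor of $f(\theta^*)=e^{-S_n}$, and
\[
f(b)e^{-Cn(u-b)}\leq f(u)\leq f(b)e^{-cn(u-b)}\qquad\text{for }u\geq b,
\]
where the lower bound is claimed only on $J$. It follows that $\int_{u>b}f\,d\mu_i$ is within a constant factor of $n^{-1}e^{-S_n}$, and that
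\[
\int(m-m(b))^+f\,d\mu_i\leq Cn^{-2}e^{-S_n}.
\]
In both integrals, the part outside $J$ is at most $Ce^{-cn-S_n}$. Division by the bounds \eqref{denom} and \eqref{denom2} finishes the proof.
\end{proof}

From now on $T$ is large, and we put
\[
\ell:=\log T,\qquad\eps:=1/\ell,\qquad t_1:=\lceil\sqrt T\rceil .
\]

\begin{lemma}\label{best}
With probability $1-O(\ell^{-2})$ we have $|\gamma_1(t)-\theta^*|\leq2\eps$ for all $t\in(t_1,T]$ and, for the Gittins strategy, also $\gamma_1(t)\geq\theta^*-2\eps$ for all $t\leq t_1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{first}, $\E[T-N_1(T)]=O(\ell)$, so $N_1(t_1)\geq t_1/2$ outside an event of probability $O(\ell/\sqrt T)$. By Lemma~\ref{basic}(ii), we have $|Z_{1,n}|\leq n^{2/3}$ for all $n\geq t_1/2$ outside an event of probability $O(1/T)$. For these $n$,
\[
f_{1,n}(\theta^*\pm\eps)\leq\exp\{\eps n^{2/3}-c\eps^2n\}\leq e^{-c\eps^2n/2}.
\]
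Lemma~\ref{basic}(iv) and \eqref{denom} then give
\begin{equation}\label{tiny}
\int_{|u-\theta^*|\geq\eps}g\,d\mu_{1,n}\leq C\sqrt n\,e^{-c\eps^2n/2}\leq T^{-3}.
\end{equation}
For the first two strategies, \eqref{quant} now shows that $|\gamma_1(t)-\theta^*|\leq\eps$ whenever $t>t_1$ and $T^{-3}\leq U_{1,t}<1-T^{-3}$. This holds for all $t\in(t_1,T]$ with probability at least $1-2T^{-2}$.

For the Gittins strategy and $t>t_1$, the choice $\tau=1$ and \eqref{tiny} give
\[
m(\gamma_1(t))\geq m(\theta^*-\eps)-CT^{-3}\geq m(\theta^*-2\eps).
\]
If $\gamma_1(t)>\theta^*+2\eps$, then Lemma~\ref{gittins}(i) would give $CT^{-2}>c\eps$, which is false.

Finally, suppose that $\gamma_1(t)\leq\theta^*-2\eps$ for some $t\leq t_1$. Lemma~\ref{gittins}(ii), with $b=\theta^*-2\eps$ and $v=\theta^*-\eps$, shows that $\sum_nW_{1,n}(v)\geq c\eps^4T$. Apply Theorem~\ref{odds} with $[v_1,v_2]=[\theta^*-2\eps/3,\theta^*-\eps/3]$. Then $p\geq c\eps$ and $1-\rho\geq c\eps^2$, so the sum has expectation at most $C\eps^{-3}$. The event in question therefore has probability $O(\ell^7/T)$.
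\end{proof}

The last ingredient concerns the passage times $\sigma(y):=\min\{n\geq0:S_n\geq y\}$.

\begin{lemma}\label{walk}
Let $y\geq1$.
\begin{itemize}
\item[(i)] The expected number of $n\geq0$ with $S_n\leq y$ is at most $y/D_i+C$.
\item[(ii)] For every event $G$ and every random variable $Q\geq0$,
\[
\E[\sigma(y-Q);G]\geq\frac y{D_i}-Cy\,\P(G^c)^{1/2}-C\sum_{k=0}^\infty\P(Q>k)^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a random walk with positive drift and finite variance, the expected overshoot over a positive level is bounded uniformly in the level, see \cite{Lo}. Wald's identity thus gives $y/D_i\leq\E[\sigma(y)]\leq y/D_i+C$. After time $\sigma(y+1)$, the expected number of $n$ with $S_n\leq y$ is at most $\sum_n\P(S_n<0)<\infty$. This proves (i).

For (ii), put $\xi_k:=\sigma(y-k)-\sigma(y-k-1)$. The strong Markov property and Lemma~\ref{basic}(ii) give $\E[\xi_k^2]\leq\E[\sigma(1)^2]<\infty$. Moreover,
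\[
\sigma(y)=\sum_{0\leq k<y}\xi_k\qquad\text{and}\qquad\sigma(y)-\sigma(y-Q)\leq\sum_{0\leq k<Q}\xi_k .
\]
Hence
\[
\E[\sigma(y-Q);G]\geq\E[\sigma(y)]-\sum_{0\leq k<y}\E[\xi_k;G^c]-\sum_{k\geq0}\E[\xi_k;Q>k],
\]
and the Cauchy--Schwarz inequality applies to each term in the sums.
\end{proof}

\begin{theorem}\label{second}
Under Assumption~\ref{density}, every arm $i\neq1$ satisfies
\[
\E[N_i(T)]=\frac{\log T-\kappa\log\log T}{D(\theta_i,\theta^*)}+O(1)
\]
as $T\to\infty$. Here $\kappa=1/2$ for Thompson sampling and Bayes-UCB, and $\kappa=3/2$ for the finite-horizon Gittins strategy.
\end{theorem}

\begin{proof}
Put
\[
x:=\ell-\kappa\log\ell,\qquad n_0:=\Big\lfloor\frac{3\ell}{4D_i}\Big\rfloor,\qquad n_1:=\Big\lceil\frac{2\ell}{D_i}\Big\rceil,\qquad R:=\frac1\ell\max_{n\leq n_1}Z_{i,n}^2.
\]
Since $\E[Z_{i,n}^8]=O(n^4)$, Doob's inequality gives $\E[R^4]\leq C$. Fix $\theta_i<a<b<\theta^*$ with $D(\theta_i,a)>3D_i/4$, and call $n\geq n_0$ {\em exceptional} if $\Pi_{i,n}(a)>e^{-3D_in/4}$. By Lemma~\ref{rate}, the expected number of exceptional $n$ is $O(e^{-cn_0})$. If $n$ is not exceptional, then
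\begin{equation}\label{coarse}
\Pi_{i,n}(a)\leq CT^{-9/16}\ \text{ for }n\geq n_0,\qquad\Pi_{i,n}(a)\leq T^{-3/2}\ \text{ for }n\geq n_1.
\end{equation}

Let $G$ be the event on which the conclusion of Lemma~\ref{best} holds, no $n$ is exceptional, $R\leq\sqrt\ell$, and $\sup_n\int gf_{i,n}\,d\mu_i\leq\ell^2$. The last integral is a positive martingale in $n$, so the maximal inequality and the bounds above give $\P(G^c)=O(\ell^{-2})$. On $G$,
\begin{equation}\label{line}
|Z_{i,n}|\leq\ell^{3/4}\quad\text{and}\quad|S_n-nD_i|\leq C\ell^{3/4}\qquad\text{for }n\leq n_1.
\end{equation}
In particular, Lemma~\ref{laplace} applies on $G$ to all $n\in[n_0,n_1]$ and to the thresholds $\theta^*\pm3\eps$.

\smallskip
{\em The upper bound.} Consider the steps $t$ with $A_t=i$, and write $n=N_i(t-1)$. We discard those at which $\gamma_i(t)\leq b$ or $n$ is exceptional. For Thompson sampling we also discard those with $U_{i,t}<1/T$, and those with $t\leq t_1$ and $U_{i,t}<1/t_1$. By Lemma~\ref{low}, the expected number of discarded steps is bounded.

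Each remaining step satisfies \eqref{above}, and hence $n<n_1$ by \eqref{coarse}. The remaining steps thus contribute at most $n_1\P(G^c)=O(1)$ to the expectation on $G^c$. We claim that on $G$ each of them satisfies
\begin{equation}\label{claim}
S_n\leq x+C.
\end{equation}
For $n<n_0$ this follows from \eqref{line}, so let $n_0\leq n<n_1$. For the first two strategies we must have $t>t_1$, since otherwise $\Pi_{i,n}(a)>U_{i,t}\geq1/t_1$, contradicting \eqref{coarse}. For all three strategies we therefore have
\[
\gamma_i(t)\geq\gamma_1(t)>b':=\theta^*-3\eps .
\]
For the first two, this gives $\Pi_{i,n}(b')>1/T$, and \eqref{claim} follows from \eqref{lap1}. For the Gittins strategy, Lemma~\ref{gittins}(i) gives
\[
T\int(m-m(b'))^+d\mu_{i,n}>(m(b')-m(a))(1-\Pi_{i,n}(a))\geq c,
\]
and \eqref{claim} follows from \eqref{lap2}. Lemma~\ref{walk}(i) now yields
\begin{equation}\label{upper}
\E[N_i(T)]\leq x/D_i+C.
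\end{equation}

\smallskip
{\em The lower bound.} Let $\mathcal T$ be the set of steps in $(T/4,T/2]$, and let $L$ be the number of $t\in\mathcal T$ with $A_t\neq1$. By Theorem~\ref{first}, $\E[L]=O(\ell)$. For Bayes-UCB and the Gittins strategy, put $V:=4$. For Thompson sampling, put
\[
V:=(1+L)V_0,\qquad V_0:=\max\Big(1,\ \max_k\frac{TU_{(k)}}{k}\Big),
\]
where $U_{(k)}$ is the $k$-th smallest of the variables $U_{i,t}$, $t\in\mathcal T$. Chernoff's bound for the binomial distribution gives $\P(TU_{(k)}>yk)\leq e^{-yk/40}$ for $y\geq10$, so $\P(V_0>y)\leq Ce^{-cy}$. Consequently, the event
\[
G':=G\cap\{L<|\mathcal T|\}\cap\{V\leq T^{1/10}\}
\]
has probability $1-O(\ell^{-2})$.

On $G'$, choose $t\in\mathcal T$ with $A_t=1$. For Thompson sampling, choose the one with the smallest $U_{i,t}$, so that $U_{i,t}\leq U_{(1+L)}\leq V/T$. Put $n:=N_i(t-1)$ and $v:=\theta^*+3\eps$. Since $\gamma_i(t)\leq\gamma_1(t)\leq\theta^*+2\eps$, we obtain from \eqref{quant} that
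\begin{equation}\label{stop1}
\Pi_{i,n}(v)\leq V/T
\end{equation}
for the first two strategies. For the Gittins strategy we use Lemma~\ref{gittins}(ii) with the thresholds $\theta^*+2\eps$ and $v$, and split the integral at $a$. This gives
\begin{equation}\label{stop2}
\Pi_{i,n}(v)\leq\frac{C\ell}{T}\Big(\int g\,d\mu_{i,n}+\ell^3\,\Pi_{i,n}(a)\Big).
\end{equation}

We first exclude $n<n_0$. Fix $\eta>0$ such that $\theta^*+2\eta\in J$ and $\frac34D(\theta_i,\theta^*+2\eta)<\frac45D_i$. Bounding $f_{i,n}$ from below on $[\theta^*+\eta,\theta^*+2\eta]$ by \eqref{f} and \eqref{line}, we find for $n<n_0$ that
\[
\frac{\int g\,d\mu_{i,n}}{\Pi_{i,n}(v)}=\frac{\int gf_{i,n}\,d\mu_i}{\int_{u>v}f_{i,n}\,d\mu_i}\leq C\ell^2\exp\{n_0D(\theta_i,\theta^*+2\eta)+C\ell^{3/4}\}\leq T^{4/5}.
\]
As $g\geq1$, this is incompatible with both \eqref{stop1} and \eqref{stop2}.

If $n_0\leq n\leq n_1$, the bracket in \eqref{stop2} is bounded, by Lemma~\ref{laplace} and \eqref{coarse}. Thus $\Pi_{i,n}(v)\leq CV\ell^{\kappa-1/2}/T$ for all three strategies, and \eqref{lap1} gives
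\[
S_n\geq x-Q,\qquad\text{where }Q:=\log V+C(1+R).
\]
If $n>n_1$, then $n\geq\sigma(x)$ by \eqref{line}. In either case, $N_i(T)\geq n\geq\sigma(x-Q)$ on $G'$.

For Bayes-UCB and the Gittins strategy we have $\P(Q>k)\leq C(1+k)^{-4}$. Lemma~\ref{walk}(ii) gives $\E[N_i(T)]\geq x/D_i-C$, which completes the proof in these two cases.

For Thompson sampling, Markov's inequality gives
\[
\P(Q>k)\leq C(1+k)^{-4}+\min\big(1,(1+\E[L])e^{-k/2}\big),
\]
so Lemma~\ref{walk}(ii) yields
\begin{equation}\label{lower}
\E[N_i(T)]\geq x/D_i-C-C\log(1+\E[L]).
\end{equation}
To remove the last term, recall that Thompson sampling does not depend on the horizon. Define
\[
\delta(T):=C_0+\sum_{i\neq1}\Big(\frac{\log T-\frac12\log\log T}{D_i}-\E[N_i(T)]\Big),
\]
where, by \eqref{upper}, $C_0$ can be chosen so that $\delta(T)\geq0$ for all $T\geq3$. With $T':=\lfloor T/4\rfloor$ we have
\[
\E[L]\leq\sum_{i\neq1}\E[N_i(T)-N_i(T')]\leq C+\delta(T').
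\]
Summing \eqref{lower} over $i\neq1$, we obtain for all large $T$ that
\[
\delta(T)\leq C+C\log(C+\delta(T'))\leq C'+\delta(T')/2.
\]
By induction $\delta$ is bounded. Hence $\E[L]$ is bounded, and \eqref{lower} gives the result.
\end{proof}

\begin{remark}
Assumption~\ref{density} covers, for instance, Bernoulli rewards with beta priors, normal rewards with normal priors, and Poisson rewards with gamma priors, whenever the best arm is unique. In each case, the regret of Thompson sampling and of Bayes-UCB exceeds that of the Gittins strategy by
\[
\log\log T\,\sum_{i\neq1}\frac{m(\theta^*)-m(\theta_i)}{D(\theta_i,\theta^*)}+O(1).
\]
This agrees with the advantage of the Gittins strategy over Thompson sampling in the experiments of \cite{L}.
\end{remark}

\section{Further discussion on the support of the prior}\label{disc}

One might expect that Assumption~\ref{support} could be replaced by the requirement that each $\theta_k$ belongs to the support of $\mu_k$. For Thompson sampling this is not so: every prior with a gap in its support gives a counterexample.

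\begin{theorem}\label{gap}
Let $K=2$, and let $\mu_2$ have full support. Assume that $\alpha<\beta$ belong to the support of $\mu_1$ and that $\mu_1((\alpha,\beta))=0$. If $\theta_1=\beta$ and $\theta_2\in(\alpha,\beta)$, then Thompson sampling satisfies
\[
\liminf_{T\to\infty}\frac{\E[N_2(T)]}{\log T}>\frac1{D(\theta_2,\theta_1)}.
\]
\end{theorem}

\begin{proof}
Run the strategy indefinitely. Write $\ell=\log T$ and $W_n=W_{1,n}(\alpha)$, and let
\[
\mathcal N:=\{n\leq\ell/D(\alpha,\beta):T^{1/8}\leq W_n\leq T^{1/4}\}.
\]
Put $\chi_n:=0$ if $N_1$ reaches the value $n$ and arm $1$ is selected again within the following $\lfloor W_n\rfloor$ steps, and $\chi_n:=1$ otherwise. Let $\Sigma:=\sum_{n\in\mathcal N}\lfloor W_n\rfloor\chi_n$.

For large $T$ we have $N_2(T)\geq\Sigma$. Indeed, if $N_1(T)>\ell/D(\alpha,\beta)$, then $\Sigma$ counts distinct selections of arm $2$ made by time $T$. Otherwise $N_2(T)\geq T-C\ell\geq\Sigma$. Since $\Sigma$ is either zero or at least $\lfloor T^{1/8}\rfloor$, it follows that
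\[
N_2(T)\geq\min\big(N_2(T),\,\ell/D(\theta_2,\theta_1)\big)+\Sigma/2 .
\]
Remark~\ref{weaker}, with the roles of the arms interchanged, verifies the hypothesis of Lemma~\ref{change} for $i=2$. The first term thus has expectation $(1+o(1))\ell/D(\theta_2,\theta_1)$, and it suffices to prove that $\E[\Sigma]\geq c\ell$.

Arm $2$ is selected whenever $\gamma_1(t)\leq\alpha<\gamma_2(t)$. Given both reward sequences, the probability that $\chi_n=1$ is therefore at least
\[
\Big(\frac{W_n}{1+W_n}\Big)^{\lfloor W_n\rfloor}\,\Xi\geq\frac\Xi e,\qquad\text{where }\Xi:=\prod_{j=0}^\infty\Pi_{2,j}(\alpha).
\]
By Lemma~\ref{rate} and the Borel--Cantelli lemma, $\Xi>0$ almost surely. It is independent of the rewards of arm $1$, so $\E[\Sigma]\geq c\sum_n\E[W_n;n\in\mathcal N]$.

If $Z_{1,n}\leq0$, then $f_{1,n}\leq1$ on $[\beta,\infty)$. Because of the gap, this gives $W_n\geq\int_{u\leq\alpha}f_{1,n}\,d\mu_1$. A change of measure for arm $1$ yields
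\begin{equation}\label{fatou}
\E[\Sigma]\geq c\int_{u\leq\alpha}\sum_n\P_u\big(n\in\mathcal N,\ Y_n\leq nm(\beta)\big)\,\mu_1(du).
\end{equation}

Fix $u\leq\alpha$ in the support of $\mu_1$. We claim that $n^{-1}\log W_n\to D(u,\beta)$ in $\P_u$-probability. The lower bound follows from Lemma~\ref{rate}, since $\Pi_{1,n}(\alpha)=\Pi_{1,n}(a)$ for all $a\in(\alpha,\beta)$. For the upper bound, let $\tilde f_n$ be given by \eqref{f} with $\theta=u$. For small $\eta>0$,
\[
W_n\leq\frac{\int\tilde f_n\,d\mu_1}{\int_{[\beta,\beta+\eta]}\tilde f_n\,d\mu_1}.
\]
The numerator has mean one, and the denominator is almost surely at least $\exp\{-n(D(u,\beta+\eta)+o(1))\}$. Letting $\eta\downarrow0$ proves the claim.

Since $D(u,\beta)\geq D(\alpha,\beta)$, the probability in \eqref{fatou} tends to one, uniformly over $n$ between $\ell/(7D(u,\beta))$ and $\ell/(5D(u,\beta))$. Fatou's lemma gives $\liminf\E[\Sigma]/\ell>0$.
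\end{proof}

Our results concern proper priors, and Theorem~\ref{second} assumes a unique best arm. We leave open whether its expansion remains valid with several best arms, and whether the bounded remainder converges.

\begin{thebibliography}{99}

\bibitem{AG} S.~Agrawal and N.~Goyal. Further optimal regret bounds for Thompson sampling. {\em Proceedings of AISTATS}, 2013.

\bibitem{BW} E.~Bayraktar and Y.~Wang. Convex order and preservation of convexity for Bayesian posterior updates. arXiv:2609.05065, 2026.

\bibitem{BJK} R.~N. Bradt, S.~M. Johnson and S.~Karlin. On sequential designs for maximizing the sum of $n$ observations. {\em Ann. Math. Statist.} 27, 1956.

\bibitem{EV} E.~Ekstr\"om and J.~Vaicenavicius. Bayesian sequential testing of the drift of a Brownian motion. {\em ESAIM Probab. Stat.} 19, 2015.

\bibitem{EW} E.~Ekstr\"om and Y.~Wang. Bayesian sequential composite hypothesis testing in discrete time. arXiv preprint, 2021.

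\bibitem{FG} L.~Fan and P.~W. Glynn. The typical behavior of bandit algorithms. arXiv preprint, 2022.

\bibitem{GMS} A.~Garivier, P.~M\'enard and G.~Stoltz. Explore first, exploit next: the true shape of regret in bandit problems. {\em Math. Oper. Res.} 44, 2019.

\bibitem{G} J.~C. Gittins. Bandit processes and dynamic allocation indices. {\em J. Roy. Statist. Soc. Ser. B} 41, 1979.

\bibitem{HT1} J.~Honda and A.~Takemura. Optimality of Thompson sampling for Gaussian bandits depends on priors. {\em Proceedings of AISTATS}, 2014.

\bibitem{HT2} J.~Honda and A.~Takemura. Non-asymptotic analysis of a new bandit algorithm for semi-bounded rewards. {\em J. Mach. Learn. Res.} 16, 2015.

\bibitem{K} E.~Kaufmann. On Bayesian index policies for sequential resource allocation. {\em Ann. Statist.} 46, 2018. arXiv:1601.01190.

\bibitem{KCG} E.~Kaufmann, O.~Capp\'e and A.~Garivier. On Bayesian upper confidence bounds for bandit problems. {\em Proceedings of AISTATS}, 2012.

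\bibitem{KKM} E.~Kaufmann, N.~Korda and R.~Munos. Thompson sampling: an asymptotically optimal finite-time analysis. {\em Proceedings of ALT}, 2012.

\bibitem{KoKM} N.~Korda, E.~Kaufmann and R.~Munos. Thompson sampling for 1-dimensional exponential family bandits. {\em Advances in Neural Information Processing Systems} 26, 2013.

\bibitem{LR} T.~L. Lai and H.~Robbins. Asymptotically efficient adaptive allocation rules. {\em Adv. in Appl. Math.} 6, 1985.

\bibitem{L} T.~Lattimore. Regret analysis of the finite-horizon Gittins index strategy for multi-armed bandits. {\em Proceedings of COLT}, 2016. arXiv:1511.06014.

\bibitem{LL} C.-Y. Liu and L.~Li. On the prior sensitivity of Thompson sampling. {\em Proceedings of ALT}, 2016.

\bibitem{Lo} G.~Lorden. On excess over the boundary. {\em Ann. Math. Statist.} 41, 1970.

\bibitem{NM} J.~Ni\~no-Mora. Computing a classic index for finite-horizon bandits. {\em INFORMS J. Comput.} 23, 2011.

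\bibitem{R} D.~Russo. A note on the equivalence of upper confidence bounds and Gittins indices for patient agents. arXiv:1904.04732, 2019.

\bibitem{T} W.~R. Thompson. On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. {\em Biometrika} 25, 1933.

\bibitem{Y} Y.~Yu. Structural properties of Bayesian bandits with exponential family distributions. arXiv:1103.3089, 2011.

\end{thebibliography}

\end{document}
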